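# Capturing multi-qubit exchange coupling in Maxwell-Schrödinger methods with a guaranteed error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Designing superconducting quantum processors calls for models that combine qubit dynamics with a detailed description of the surrounding electromagnetic circuitry. Maxwell-Schrödinger methods do this with a classical field solver, and Khan and Roth recently extended them to coupled transmons by adding an exchange Hamiltonian. Here, we prove that this extension counts the exchange twice. Its error does not vanish in the weak-coupling limit, and no choice of exchange rates removes it. The excess term reproduces, without fitting, the signs and approximate sizes of the classical crosstalk they report. We then replace the mean-field back-action with an operator-valued one built from $m$ driven solutions of the classical wave equation per qubit. For smooth pulses, any number of transmons, and any coupling strength, we prove that the error relative to the multimode quantum dynamics falls exponentially in $m$, down to an explicit and adjustable floor. Only resonances below a threshold set by the qubits and the pulse must be computed. The rest of the spectrum may contain arbitrarily many sharp lines, and the required $m$ grows only logarithmically with the simulated time, the inverse tolerance, and the highest frequency of the mesh.

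## I. Introduction

Superconducting qubits interact with one another through distributed electromagnetic (EM) structures [1,2]. Predicting their gates from a device layout is therefore a problem in both computational electromagnetics and quantum dynamics. Black-box and energy-participation quantization [3,4] address it by keeping EM modes in the Hamiltonian, which becomes expensive as modes accumulate. Impedance formulas avoid the modes [5–7], and now cover very general linear environments [7]. However, they are weak-coupling expansions whose error over a driven gate is not bounded.

Maxwell-Schrödinger methods offer another route, in which a classical wave equation is marched in time with the Schrödinger equation [8]. A classical field cannot entangle qubits, so Khan and Roth [9] added the exchange coupling to the qubit Hamiltonian while keeping the back-action of the qubits on the field. The back-action then changed the cross-resonance gate substantially. They proposed it as the origin of the classical crosstalk seen in experiments [10,11]. In molecular electrodynamics, however, it is known that combining a mean field with quantum corrections can count an interaction twice, and hybrid Hamiltonians have been built to avoid this [12].

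Controlled alternatives come from the theory of open quantum systems. Few-excitation hierarchies can be built on Green's functions [13], but a driven gate does not conserve excitation number. Chain mappings have rigorous error bounds, with a number of modes proportional to the simulated time [14]. Exponential decompositions need far fewer modes [15,16], and efficient algorithms have recently been proved for smooth gapped bosonic baths [17]. These faster results require a smooth or piecewise analytic spectral density. The usual error bounds [18] also need the field correlation function to be accurate at all real times. A lossless circuit is a hard case for this strategy, since its correlation function contains one undamped exponential per mode.

Here, we first derive the weak-coupling limit of the method of [9] and show that it differs from the quantum dynamics at leading order. We then give a method that converges. Its basis is that, for smooth pulses, modes above an explicit threshold affect the qubits only through their *imaginary-time* correlation function, up to an exponentially small remainder. That function is smooth however irregular the spectrum is. To our knowledge, this gives the first polylogarithmic bound on the number of modes needed to represent an arbitrary set of such lines in driven dynamics. In contrast to [15–17], we restrict the drive and need no regularity of the spectrum.

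Several tools are borrowed. These are projection-based circuit reduction [19], Zolotarev shifts for rational Krylov spaces [20–22], and the complex-time contours of exponential adiabatic theorems [23]. The compressibility of imaginary-time functions is also well known in equilibrium problems [24]. Our contribution is to show that such a compression controls the real-time dynamics of driven nonlinear qubits.

Section II sets up the model and the method of [9]. Section III presents the double counting, the new method, and its error bound. Section IV applies these to the cross-resonance circuit of [9]. The proofs are in Appendices A–D. We report no simulations, and all of our numbers are evaluations of closed-form expressions.

## II. Maxwell-Schrödinger Method Background

We consider $N$ transmons, each truncated to finitely many levels, coupled capacitively to a lossless reciprocal EM system. We set $\hbar=1$. A finite element discretization of the wave equation has the form

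$$
M\ddot\phi+S\phi=\sum_{l=1}^N f_l\,\partial_t\langle n_l\rangle . \tag{1}
$$

Here, $M>0$ and $S\ge0$ are real symmetric $K\times K$ matrices, and $n_l$ is the charge operator of transmon $l$. The vector $f_l$ samples the field at the coupling point and includes the factor $2e\beta_l$, with $\beta_l$ the capacitive divider ratio. We define

$$
\Omega=(M^{-1/2}SM^{-1/2})^{1/2},\qquad u_l=n^{(l)}_{01}M^{-1/2}f_l,\qquad g_l=(\Omega/2)^{1/2}u_l . \tag{2}
$$

The eigenvalues $\omega_k$ of $\Omega$ are the mode frequencies. The components $g_{lk}$ of $g_l$ in its eigenbasis are the coupling rates. Static modes do not couple and are dropped.

Our reference model is the rotating-wave Hamiltonian from which [9] starts. In a frame rotating at a frequency $\omega_0>0$ below all the modes, it is

$$
H(t)=H_Q+D(t)+\sum_k h_k a_k^\dagger a_k+\sum_k\big(B_ka_k^\dagger+B_k^\dagger a_k\big),\qquad B_k=\sum_l g_{lk}b_l , \tag{3}
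$$

where $h_k=\omega_k-\omega_0>0$. The free transmon Hamiltonian $H_Q$ annihilates $|0\cdots0\rangle$. The lowering operators are $b_l=\sum_j b^{(l)}_{j}|j\rangle\langle j+1|$, with $b^{(l)}_j=n^{(l)}_{j,j+1}/n^{(l)}_{01}$ taken real.

The drive $D(t)$ acts only on the transmons. This loses no generality, because sources in the EM system are removed exactly by displacing the field by the incident classical solution [25]. Any physical leakage between drive lines is thus part of $D(t)$. We write $H_S=H_Q+D$.

In the rotating-wave form in which it is derived, the method of [9] solves

$$
i\dot\alpha_k=h_k\alpha_k+\langle B_k\rangle,\qquad
i\dot\psi=\Big[H_S+H_J+\sum_k\big(\alpha_kB_k^\dagger+\alpha_k^*B_k\big)\Big]\psi . \tag{4}
$$

The first equation is the positive-frequency part of (1). The operator $H_J$ contains the Lamb shifts and the exchange terms $J_{ij}|i\rangle\langle i+1|\otimes|j+1\rangle\langle j|+\mathrm{H.c.}$, with

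$$
J_{ij}=\tfrac12 b^{(1)}_ib^{(2)}_j\big[X_{12}(\nu^{(1)}_i)+X_{12}(\nu^{(2)}_j)\big],\qquad
X_{ll'}(\nu)=\sum_k\frac{g_{lk}g_{l'k}}{\nu-h_k}. \tag{5}
$$

The $\nu^{(l)}_j$ are the transition frequencies in the rotating frame.

## III. Multi-Qubit Effects with Controlled Error

Section III A compares (3) and (4) in the weak-coupling limit. Section III B introduces the new method, and Section III C bounds its error.

### A. Weak-Coupling Limit of Mean-Field Back-Action

A dispersive method should become exact as the coupling is weakened. To test this, we replace $g$ by $\lambda g$ and $H_J$ by $\lambda^2H_J$. Gates then take a time of order $\lambda^{-2}$, so we use the slow time $s=\lambda^2t$.

Let $H_S$ be constant, as on the flat top of a pulse of any strength, and let $P_e$ be its spectral projectors. We define $b_l(\nu)=\sum_eP_{e-\nu}b_lP_e$ and $\bar H_J=\sum_eP_eH_JP_e$. We assume that no difference $\nu$ of two eigenvalues of $H_S$ equals any $h_k$ or $h_k+h_{k'}$.

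**Result 1.** *Start from any transmon state, with the field in vacuum in (3) and $\alpha_k=0$ in (4). On any bounded interval of $s$, and up to an error $O(\lambda)$, the transmon state is $e^{-iH_St}\varphi(s)$. For the quantum model (3),*

$$
i\partial_s\varphi=H_X\varphi,\qquad H_X=\sum_{\nu,l,l'}X_{ll'}(\nu)\,b_l(\nu)^\dagger b_{l'}(\nu). \tag{6}
$$

*For the method (4),*

$$
i\partial_s\varphi=\Big[\bar H_J+\sum_{\nu,l,l'}X_{ll'}(\nu)\big(\langle b_{l'}(\nu)\rangle\,b_l(\nu)^\dagger+\mathrm{H.c.}\big)\Big]\varphi . \tag{7}
$$

The proof is in Appendix A. Equation (6) is standard second-order perturbation theory [26], applied in the basis dressed by the drive. The sum in (7) is the Hartree approximation of that same operator. The back-action therefore already carries the exchange, and $H_J$ supplies it again.

For an explicit example, take two undriven two-level transmons of frequency $\omega_0$. Then $H_S=0$ and $\bar H_J=H_X$. Let $J=X_{12}(0)\neq0$, and start from $(|0\rangle+|1\rangle)|0\rangle/\sqrt2$. At $s=0$, (6) gives $i\partial_s\langle b_2\rangle=J/2$, whereas (7) gives $J$. Neither equation contains $\lambda$, so the error of (4) tends to a nonzero limit.

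Changing $H_J$ cannot repair this, as an ensemble argument of the type in [27] shows. The equal mixture of $(|0\rangle\pm|1\rangle)|0\rangle/\sqrt2$ has the same density matrix as that of $|00\rangle$ and $|10\rangle$. Quantum mechanics must therefore evolve the two mixtures identically, and any $H_J$ contributes equally to their initial derivatives. The Hartree term, however, adds $J/2$ to $i\partial_s\langle\sigma_x^{(1)}b_2\rangle$ for the first mixture and nothing for the second.

The missing subtraction can be located in [9]. The projected Hamiltonian in Sec. III A of that work contains a term proportional to $\omega_k\alpha_k-i\dot\alpha_k$. By the field equation, this factor is $-\langle B_k\rangle$, so the term opposes the Hartree field. It is absent from the equations that are then solved. The open-system comparison in [9] cannot detect this, because its product-state ansatz is the same mean-field approximation.

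### B. Operator-Valued Back-Action

We instead let the operators $b_l$, rather than their expectation values, drive the field. This is needed only in a small subspace, which the classical solver provides. Choose $\omega_E>\omega_0$ and $\omega_c>\omega_E$ as described in Section III C, and let $\Lambda>\omega_c$ bound the spectrum of $\Omega$.

1. Retain explicitly any modes with $\omega_k<\omega_c$. From here on, $\Omega$, $u_l$, and $g_l$ denote restrictions to the remaining modes. Then $W=\Omega^2-\omega_E^2$ has its spectrum between $w_-=\omega_c^2-\omega_E^2$ and $w_+=\Lambda^2-\omega_E^2$.

2. Compute $(W+\sigma_j)^{-1}u_l$ for each transmon and for the $m$ shifts
$$
\sigma_j=w_+\,\mathrm{dn}\!\Big(\frac{2j-1}{2m}\mathbf K(k_0),\,k_0\Big),\qquad k_0=\sqrt{1-w_-^2/w_+^2}. \tag{8}
$$
Here, $\mathbf K$ is the complete elliptic integral of the first kind and dn is a Jacobi elliptic function. Each vector is one driven solve of (1) at the squared frequency $\omega_E^2-\sigma_j$, which may be negative.

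3. Let the columns of $V$ be an orthonormal basis for these vectors and the $u_l$. Form
$$
\tilde\Omega=(V^T\Omega^2V)^{1/2},\qquad \tilde u_l=V^Tu_l,\qquad \tilde g_l=(\tilde\Omega/2)^{1/2}\tilde u_l . \tag{9}
$$

4. In (3), replace the remaining modes by the at most $N(m+1)$ eigenmodes of $\tilde\Omega$. We denote their operators by $c_\mu$, their frequencies by $\tilde\omega_\mu=\omega_0+\tilde h_\mu$, and their couplings by $\tilde B_\mu=\sum_l\tilde g_{l\mu}b_l$. Allow at most $p$ photons in total in these auxiliary modes.

No exchange rate or Lamb shift is supplied. If no modes are retained and $p=1$, the equations of motion are

$$
i\dot\psi=H_S\psi+\sum_\mu\tilde B_\mu^\dagger\boldsymbol\alpha_\mu,\qquad
i\dot{\boldsymbol\alpha}_\mu=(\tilde h_\mu+H_S)\boldsymbol\alpha_\mu+\tilde B_\mu\psi . \tag{10}
$$

Each $\boldsymbol\alpha_\mu$ is a vector in the transmon Hilbert space. Thus, (10) is a Maxwell-Schrödinger method with one classical field per transmon basis state, similar in structure to the hierarchy of [13]. It is linear and unitary. By Appendix A, it already has the correct limit (6), with $X$ the response of the reduced circuit.

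The classical field also remains available. In (3), $\langle a_k\rangle$ obeys the first equation of (4) exactly. It can therefore be computed from the resulting $\langle b_l\rangle$, provided it is not fed back to the transmons.

### C. Error Bound

We start from the undriven state $\Psi_0=|0\cdots0\rangle\otimes|\mathrm{vac}\rangle$. Other states are reached by including their preparation pulses in $D$.

Suppose that $D(z)$ is holomorphic near the rectangle $0\le\operatorname{Re}z\le T$, $0\le\operatorname{Im}z\le\tau$, and Hermitian for real $z$. Write $D=\operatorname{Re}D+i\operatorname{Im}D$ with both parts Hermitian. Let $R=-X(0)$, with all modes included. Choose $E_1,E_2\ge0$ such that, throughout the rectangle,

$$
H_Q+\operatorname{Re}D(z)-\sum_{l,l'}R_{ll'}b_l^\dagger b_{l'}\ge-E_1,\qquad
\int_0^T\|\operatorname{Im}D(t+iy)\|\,dt\le E_2\,y . \tag{11}
$$

The constant $E_1$ is the depth of the Lamb-shifted transmon spectrum in the rotating frame. The constant $E_2$ is essentially the total variation of the drive, so lengthening a flat top does not increase it. Their sum $E=E_1+E_2$, which we take to be positive, limits the energy available to a photon.

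We set $\omega_E=\omega_0+E$ and $\gamma=\omega_c-\omega_E>0$, and define

$$
G=\sum_l\|b_l\|\,|g_l|,\qquad
\kappa=\int_0^\tau e^{E_1y}\|D(iy)\|\,dy,\qquad
\eta=\frac{16\,\omega_c}{\pi\sqrt{w_-}}\exp\!\Big[-\frac{\pi^2m}{\ln(4w_+/w_-)}\Big]. \tag{12}
$$

The number $\kappa$ measures the tail of the pulse at $t=0$. For Gaussian edges, it is made negligible by starting several widths early.

**Result 2.** *Let $\rho$ and $\tilde\rho$ be the transmon density matrices at time $T$ for (3) and for the reduced model without a photon cutoff. If $\eta\le1/3$, then*

$$
\tfrac12\|\rho-\tilde\rho\|_1\le3G^2T\Big[(1+\kappa)\big(2\tau\eta+Te^{-\gamma\tau}\big)+\kappa\,(T+2\tau)\Big]. \tag{13}
$$

The proof is in Appendices B and C. It uses no expansion in the coupling or the drive, and it assumes nothing about the number or spacing of the modes above $\omega_c$.

To reach a tolerance $\epsilon$ when $\kappa$ is negligible, it suffices to take

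$$
\gamma=O\Big(\frac1\tau\ln\frac{G^2T^2}{\epsilon}\Big),\qquad
m=O\Big(\ln\frac{2\Lambda}{\gamma}\;\ln\frac{G^2T\tau\sqrt{\omega_c/\gamma}}{\epsilon}\Big). \tag{14}
$$

If no resonance lies below the resulting $\omega_c$, no EM mode enters the model explicitly. Because (13) bounds the trace distance, it controls conditional phases, leakage, and entanglement together.

A non-analytic pulse can be compared with an analytic approximation $D'$. By Duhamel's formula, this adds at most $2\int_0^T\|D-D'\|\,dt$ to (13).

The photon cutoff is controlled by a quantity computed from the reduced model,

$$
\xi^2=\sum_\mu\|\tilde B_\mu\|^2\Big(\frac1{\tilde\omega_\mu-\omega_E}+Te^{-\gamma\tau}\Big)^2 . \tag{15}
$$

This is of order $\sum(g/\text{detuning})^2$. It is at most $2G^2(\gamma^{-1}+Te^{-\gamma\tau})^2$ for every $m$ with $\eta\le1/3$.

**Result 3.** *Under the same assumptions, limiting the auxiliary modes to $p$ photons changes the state vector at time $T$ by at most*

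$$
2\kappa+(1+\kappa)\big(1+\sqrt2\,GT\big)\frac{\xi^{p+1}}{\sqrt{p!}} . \tag{16}
$$

The proof is in Appendix D.

## IV. Results for the Cross-Resonance Circuit

In the circuit of [9], a control transmon at 4.91 GHz and a target at 5.11 GHz share a resonator whose fundamental is at 6.31 GHz. The reported exchange rate is $J/2\pi=1.63$ MHz. We take $\omega_0$ at the target frequency, with $D=(\Omega_R/2)(b_1+b_1^\dagger)$ on the flat top.

We begin with the crosstalk. Let $|\tilde\jmath\rangle$ be an eigenstate of the driven control. From (6), the matrix element that rotates the target is

$$
\langle\tilde\jmath,1|H_X|\tilde\jmath,0\rangle=X_{21}(0)\,\langle\tilde\jmath|b_1|\tilde\jmath\rangle . \tag{17}
$$

This is the familiar picture of the gate as a control-dependent drive on the target [28]. In the state $|\tilde\jmath,0\rangle$, the Hartree term of (7) supplies exactly (17), so the back-action voltage is the cross-resonance interaction itself. The operator $H_J$ adds $\sum_iJ_{i0}\langle\tilde\jmath|i\rangle\langle i+1|\tilde\jmath\rangle$. This is a second copy of (17) when $X_{21}$ is flat across the transmon band.

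In [9], the effect of back-action is fitted by an extra target drive of relative amplitude $A$ and phase $\phi_2$. We can predict this fit. Let $\Delta$ be the qubit detuning and $\delta$ the magnitude of the anharmonicity. To first order in $\Omega_R$, with $b_1^{(1)}\approx\sqrt2$,

$$
\langle\tilde0|b_1|\tilde0\rangle=\frac{\Omega_R}{2\Delta},\qquad
\langle\tilde1|b_1|\tilde1\rangle=-\frac{\Omega_R}{2\Delta}+\frac{\Omega_R}{\Delta+\delta}.
$$

Taking $X_{21}(0)\approx J$ and dividing (17) by $\Omega_R/2$ gives

$$
Ae^{i\phi_2}\Big|_{0}=\frac J\Delta,\qquad Ae^{i\phi_2}\Big|_{1}=-\frac J\Delta\,\frac{\delta-\Delta}{\delta+\Delta}. \tag{18}
$$

Here, $\Delta/2\pi=200$ MHz. The reported capacitance gives a charging energy of 285 MHz, and hence $\delta/2\pi\approx330$ MHz.

| Control state | Eq. (18) | Fitted in [9] |
|---|---|---|
| $\lvert0\rangle$ | $A=0.008$, $\phi_2=0$ | $A=0.007$, $\phi_2=0$ |
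| $\lvert1\rangle$ | $A=0.0020$, $\phi_2=\pi$ | $A=0.0018$, $\phi_2=\pi$ |

Closer agreement is not expected from a first-order formula, since $\Omega_R/2\pi\approx100$ MHz in [9]. The comparison indicates that the crosstalk in those simulations is the double-counted exchange. This mechanism is absent from (3), so it does not explain the crosstalk in experiments.

We next evaluate Result 2 for this circuit, with three levels per transmon and $T=2.2\ \mu$s. We use a flat-top envelope $f$ whose edges are error functions of standard deviation 5 ns, with the first edge centered at 60 ns. We take $\tau=2$ ns.

The derivative $f'$ is a difference of two normalized Gaussians. Integrating it in the imaginary direction gives $|f|\le1.35$ and $\int|\operatorname{Im}f(t+iy)|\,dt\le2.2\,y$. On the flat top, $\|D\|/2\pi\approx0.09$ GHz, and the lowest transmon energy in the rotating frame is about $-1.06$ GHz. Hence, $E_1/2\pi=1.25$ GHz and $E_2/2\pi=0.25$ GHz satisfy (11), and $\kappa<10^{-25}$.

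This gives $\omega_E/2\pi=6.61$ GHz, so only the fundamental is retained. We may take $\omega_c/2\pi=12.6$ GHz, for which $\gamma\tau\approx75$. For the ideal line cut off at $\Lambda/2\pi=1$ THz, the couplings $|g_{lk}|/2\pi\approx50\sqrt k$ MHz give $G/2\pi<20$ GHz. Then (13) becomes

$$
\tfrac12\|\rho-\tilde\rho\|_1\le3\times10^{9}\,e^{-0.94\,m}+10^{-13}. \tag{19}
$$

Each further solve per qubit lowers the first term by a factor of about 2.6, and $m=38$ guarantees an error below $10^{-6}$. The prefactor comes from worst-case estimates, so the guaranteed saving for this simple line is modest. However, the same $m$ suffices for any 3D model with the same constants, however many modes it has above $\omega_c$.

## V. Conclusion

We have shown that adding exchange coupling to a mean-field Maxwell-Schrödinger method leaves an error of order one, even at vanishing coupling. The correct leading-order equation is (6), which uses the same Hilbert space as [9] and has no mean-field feedback. For higher accuracy, an operator-valued back-action built from driven classical solves approaches the multimode quantum dynamics exponentially fast, with the explicit bounds (13) and (16).

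These bounds have several limits. They refer to the lossless rotating-wave model (3) with finitely many transmon levels. The threshold $\omega_E$ grows with the number of transmons and pulses, and modes below $\omega_c$ must be kept with their own Fock truncation. The auxiliary modes also make the Hilbert space larger than in [9]. Future work could include loss and counter-rotating terms, and determine numerically how small $m$ and $p$ can be in practice.

## Appendix A: Weak-Coupling Limits

We begin with (3), written as $H_0+\lambda H_I$, where $H_I$ is the coupling term. The operator $H_X$ commutes with $H_S$. Let $\chi_0$ be a joint eigenvector, with eigenvalues $e$ of $H_S$ and $x$ of $H_X$, tensored with the vacuum. Define

$$
\chi_1=(e-H_0)^{-1}H_I\chi_0,\qquad \chi_2=(e-H_0)^{-1}(H_I\chi_1-x\chi_0).
$$

The first vector exists because $\nu\ne h_k$. For the second, the vacuum component of $H_I\chi_1$ at energy $e$ is $H_X\chi_0=x\chi_0$, which cancels. The two-photon component is nonresonant because $\nu\neq h_k+h_{k'}$. Substitution gives

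$$
(H-e-\lambda^2x)(\chi_0+\lambda\chi_1+\lambda^2\chi_2)=O(\lambda^3).
$$

By unitarity, $e^{-iHt}\chi_0=e^{-i(e+\lambda^2x)t}\chi_0+O(\lambda+\lambda^3t)$. Linearity then proves (6). The argument also holds with a cutoff of one photon, which only removes the two-photon part of $\chi_2$.

For (4), let $\varphi=e^{iH_St}\psi$ and $B_k(\nu)=\sum_lg_{lk}b_l(\nu)$, and define $y_k$ by

$$
\alpha_k=\lambda\sum_\nu\frac{\langle B_k(\nu)\rangle_\varphi}{\nu-h_k}e^{-i\nu t}+\lambda y_ke^{-ih_kt}. \tag{A1}
$$

The field equation becomes

$$
\dot y_k=-\sum_\nu\frac{e^{i(h_k-\nu)t}}{\nu-h_k}\,\frac{d}{dt}\langle B_k(\nu)\rangle_\varphi .
$$

Inserting (A1) into the Schrödinger equation shows that $\dot\varphi$, and hence $\dot y$, is $\lambda^2$ times a polynomial in $\varphi$, $y$, and their conjugates. The coefficients are finite trigonometric sums in $t$.

In the time average of the $\varphi$ equation, the terms containing $y_k$ vanish because $\nu\ne h_k$. What remains is (7), which preserves the norm. The averaged $y$ equation is affine in $y$ and $y^*$ with bounded coefficients, so its solution is bounded on bounded intervals of $s$. First-order averaging [29] states that, for such a system, the true and averaged solutions differ by $O(\lambda^2)$ on those intervals. This proves (7).

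## Appendix B: Comparison in Complex Time

### 1. Interpolating between the two models

For $0\le\theta\le1$, let $H_\theta$ contain the retained modes unchanged, the remaining modes with couplings $\sqrt\theta\,g_l$, and the auxiliary modes with couplings $\sqrt{1-\theta}\,\tilde g_l$. The transmon state is $\rho$ at $\theta=1$ and $\tilde\rho$ at $\theta=0$. The last two sets of modes have the correlation function $\theta C+(1-\theta)\tilde C$, where

$$
C_{ll'}(t)=g_l^Te^{-i(\Omega-\omega_0)t}g_{l'}
$$

and $\tilde C$ is defined likewise from (9). Let $\Delta C=C-\tilde C$. Appendix C proves that, for real $t$ and $y\ge0$,

$$
|\Delta C_{ll'}(t-iy)|\le3|g_l||g_{l'}|e^{-(E+\gamma)y},\qquad
|\Delta C_{ll'}(-iy)|\le3\eta\,|g_l||g_{l'}|e^{-Ey}. \tag{B1}
$$

It also proves that the reduced model has $\tilde R\le R$.

Let $O$ be a Hermitian transmon operator with $\|O\|\le1$. By Wick's theorem, the Dyson series for $\langle O(T)\rangle$ is a sum over pairings of these modes, with one correlation function per pair [18]. It converges absolutely and uniformly in $\theta$, since $b_l$, $C$, and $\tilde C$ are bounded. Differentiating in $\theta$ replaces one pair by $\Delta C$, and summing the other pairs restores the evolution under $H_\theta$. In the Heisenberg picture, this gives

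$$
\partial_\theta\langle O(T)\rangle=-2\operatorname{Re}\sum_{l,l'}\int_0^T\!dt\int_0^t\!dt'\,\Delta C_{ll'}(t-t')\,\big\langle[O(T),b_l^\dagger(t)]\,b_{l'}(t')\big\rangle_\theta .
$$

Let $U$ be the propagator of $H_\theta$, and let $\Psi(t)=U(t,0)\Psi_0$. The commutator has norm at most $2\|b_l\|$, so

$$
\tfrac12\|\rho-\tilde\rho\|_1\le2\sup_\theta\int_0^T\!\sum_l\|b_l\|\,\|Y_l(t)\|\,dt, \tag{B2}
$$

where

$$
Y_l(t)=\sum_{l'}\int_0^t\Delta C_{ll'}(t-t')\,U(t,t')\,b_{l'}\Psi(t')\,dt' .
$$

### 2. Bounds on the propagator

We temporarily impose a cutoff on the total photon number. Then $H_\theta(z)$ is a holomorphic matrix, and $U(z,z')$ is holomorphic and independent of the path. None of the bounds below depends on this cutoff.

The cutoff can be removed along any path on which $\operatorname{Im}z$ does not increase. On such a path the free field propagator is a contraction, and the $n$th Dyson term on a finite-photon state is $O(\mathrm{const}^n/\sqrt{n!})$, uniformly in the cutoff. The bounds therefore persist in the limit.

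For each mode, completing the square gives

$$
ha^\dagger a+Ba^\dagger+B^\dagger a=h\,(a+B/h)^\dagger(a+B/h)-B^\dagger B/h .
$$

With $\tilde R\le R$ and (11), this implies $\operatorname{Re}H_\theta(z)\ge-E_1$.

A solution of $i\partial_z\Phi=H_\theta\Phi$ obeys $\partial_y\Phi=H_\theta\Phi$ on vertical lines. On horizontal lines, it obeys $\partial_t\|\Phi\|^2=2\langle\Phi|\operatorname{Im}D|\Phi\rangle$. For $y\le y'$ and $t'\le t$, it follows that

$$
\|U(t+iy,t+iy')\|\le e^{E_1(y'-y)},\qquad
\|U(t+iy,t'+iy)\|\le\exp\!\int_{t'}^t\|\operatorname{Im}D(t''+iy)\|\,dt'' . \tag{B3}
$$

Since propagation on the real axis is unitary, we also have $\|U(t,t'+iy)\|\le e^{E_1y}$.

Now define $\Phi(z)=U(z,i\tau)\Psi_0$. Because $H_\theta(z)\Psi_0=D(z)\Psi_0$, Duhamel's formula and (B3) give

$$
\|\Phi(iy)-\Psi_0\|\le\int_y^\tau e^{E_1(y'-y)}\|D(iy')\|\,dy'\le\kappa e^{-E_1y}.
$$

Using $b_l\Psi_0=0$ and the second condition in (11), we obtain

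$$
\|\Phi(t)-\Psi(t)\|\le\kappa,\qquad
\|b_l\Phi(iy)\|\le\|b_l\|\,\kappa e^{-E_1y},\qquad
\|\Phi(t+iy)\|\le(1+\kappa)e^{E_2y}. \tag{B4}
$$

### 3. Deforming the contour

We replace $\Psi$ by $\Phi$ in $Y_l(t)$. The integrand $\Delta C_{ll'}(t-z)U(t,z)b_{l'}\Phi(z)$ is holomorphic, so we can move the integration to the path $0\to i\tau\to t+i\tau\to t$.

By (B1), (B3), and (B4), the contributions to $\sum_l\|b_l\|\|Y_l(t)\|$ are at most $3G^2$ times the following amounts:

- Replacing $\Psi$ by $\Phi$ gives $\kappa t$.
- The left side gives $\kappa\tau$, since the factors $e^{\pm E_1y}$ cancel.
- The top gives $(1+\kappa)\,t\,e^{-(E+\gamma)\tau}e^{E_1\tau}e^{E_2\tau}=(1+\kappa)\,te^{-\gamma\tau}$.
- The right side gives $(1+\kappa)\eta\tau$. There, $t-z=-iy$, so the second bound in (B1) applies and its factor $e^{-Ey}$ cancels $e^{E_1y}e^{E_2y}$.

Inserting their sum into (B2) and integrating over $t$ gives (13).

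## Appendix C: Accuracy of the Reduced Circuit

### 1. Exactly reproduced functions

Let $\tilde W=V^TWV$, whose spectrum also lies in $[w_-,w_+]$, and let $Q(w)=\prod_j(w+\sigma_j)$. By construction, $u_l=V\tilde u_l$ and $(W+\sigma_j)^{-1}u_l=Vx$ for some vector $x$. Applying $V^T(W+\sigma_j)$ to the latter shows that $x=(\tilde W+\sigma_j)^{-1}\tilde u_l$.

The shifts are distinct. Partial fractions therefore give $r(W)u_l=Vr(\tilde W)\tilde u_l$ for every $r=P/Q$ with $\deg P\le m$. Products of two such functions span all $P/Q^2$ with $\deg P\le2m$, so

$$
u_l^T\,r(W)\,u_{l'}=\tilde u_l^T\,r(\tilde W)\,\tilde u_{l'}\qquad\text{for } r=P/Q^2,\quad\deg P\le2m. \tag{C1}
$$

### 2. Approximation in imaginary time

Let $\Theta(w)=\prod_j(w-\sigma_j)/(w+\sigma_j)$, which has modulus one on the imaginary axis. The shifts (8) solve Zolotarev's problem of minimizing $|\Theta|$ on $[w_-,w_+]$ [21]. The minimum satisfies [22]

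$$
Z:=\max_{[w_-,w_+]}|\Theta|^2\le4\exp\!\big[-\pi^2m/\ln(4w_+/w_-)\big]. \tag{C2}
$$

Fix $y\ge0$, write $\omega=\sqrt{w+\omega_E^2}$, and define $F(w)=e^{-y(\omega-\omega_E)}/(2\omega)$. Then

$$
e^{Ey}C_{ll'}(-iy)=u_l^T\Omega^2F(W)u_{l'},
$$

and likewise for $\tilde C$.

For $\operatorname{Re}w\ge0$, the function $F$ is analytic, $\operatorname{Re}\omega\ge\omega_E$, and $|\omega|^2\ge|w|$. Thus, $|F(w)|\le1/(2\sqrt{|w|})$. For $w>0$, Cauchy's formula gives $F(w)=\frac1{2\pi}\int F(i\nu)\,d\nu/(w-i\nu)$. We approximate $F$ by

$$
r(w)=\frac1{2\pi}\int_{-\infty}^\infty\frac{F(i\nu)}{w-i\nu}\Big[1-\frac{\Theta(w)^2}{\Theta(i\nu)^2}\Big]d\nu .
$$

The bracket vanishes at $w=i\nu$, so $r=P/Q^2$ with $\deg P\le2m-1$. Hence, (C1) applies to $\omega^2r$. On $[w_-,w_+]$,

$$
|F-r|\le\frac Z{4\pi}\int_{-\infty}^\infty\frac{d\nu}{\sqrt{|\nu|}\sqrt{w^2+\nu^2}}\le\frac{2Z}{\pi\sqrt w},
$$

where the last step splits the integral at $|\nu|=w$.

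Since $\omega/\sqrt w\le\omega_c/\sqrt{w_-}$, (C2) gives $\omega^2|F-r|\le\eta\,\omega/2$. The terms containing $r$ cancel between the two models. The Cauchy–Schwarz inequality then yields

$$
e^{Ey}|\Delta C_{ll'}(-iy)|\le\eta\big(|g_l||g_{l'}|+|\tilde g_l||\tilde g_{l'}|\big). \tag{C3}
$$

At $y=0$ and $l=l'$, this implies

$$
|\tilde g_l|^2\le\frac{1+\eta}{1-\eta}|g_l|^2\le2|g_l|^2 .
$$

The second bound in (B1) now follows from (C3). The first follows because the spectra of $\Omega$ and $\tilde\Omega$ both lie at or above $\omega_c=\omega_0+E+\gamma$.

### 3. Ordering of the level shifts

The retained modes contribute equally to $R$ and $\tilde R$. For real coefficients $x_l$, let $u=\sum_lx_lu_l$. The remaining modes contribute

$$
\tfrac12|u|^2+\tfrac12\omega_0\,u^T(\Omega-\omega_0)^{-1}u
$$

to $x^TRx$. The auxiliary modes contribute the same expression with tildes to $x^T\tilde Rx$, and $|\tilde u|=|u|$.

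We have $(V^T\Omega V)^2\le V^T\Omega^2V$, and the square root is operator monotone. Thus, $\tilde\Omega\ge V^T\Omega V$, and

$$
\tilde u^T(\tilde\Omega-\omega_0)^{-1}\tilde u\le\tilde u^T[V^T(\Omega-\omega_0)V]^{-1}\tilde u\le u^T(\Omega-\omega_0)^{-1}u .
$$

The last step restricts the maximum in $u^TA^{-1}u=\max_v(2u^Tv-v^TAv)$ to the range of $V$. This proves $\tilde R\le R$.

## Appendix D: Photon Cutoff

We set $\theta=0$ and work without a cutoff. The commutator $[c_\mu,H]=\tilde h_\mu c_\mu+\tilde B_\mu$ gives a time-dependent version of the pull-through formula [30],

$$
i\partial_z(c_\mu\Phi)=(H+\tilde h_\mu)\,c_\mu\Phi+\tilde B_\mu\Phi,\qquad c_\mu\Phi(i\tau)=0 .
$$

We iterate this along the path $i\tau\to t+i\tau\to t$. The result expresses $c_{\mu_1}\cdots c_{\mu_n}\Phi(t)$ as an $n$-fold path-ordered integral. Each $\tilde B_{\mu_i}$ is inserted at a point $z_i$, of height $y_i$, with the weight $e^{-i\tilde h_{\mu_i}(t-z_i)}$.

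By (B3) and (B4), the initial state and all the propagators together contribute at most

$$
(1+\kappa)e^{E\max_iy_i}\le(1+\kappa)\prod_ie^{Ey_i}.
$$

The bound on the integral then factorizes:

$$
\|c_{\mu_1}\cdots c_{\mu_n}\Phi(t)\|\le(1+\kappa)\prod_{i=1}^n\|\tilde B_{\mu_i}\|\Big(Te^{-\gamma\tau}+\frac1{\tilde\omega_{\mu_i}-\omega_E}\Big).
$$

Squaring and summing over the $\mu_i$ bounds the $n$th factorial moment of the auxiliary photon number by $(1+\kappa)^2\xi^{2n}$. Let $\Pi$ project onto at most $p$ auxiliary photons. Taking $n=p+1$, we find

$$
\|(1-\Pi)\Phi(t)\|\le(1+\kappa)\frac{\xi^{p+1}}{\sqrt{(p+1)!}} . \tag{D1}
$$

The vector $\Pi\Phi$ solves the truncated Schrödinger equation with the residual $\Pi H(1-\Pi)\Phi$. Only the sector with $p+1$ photons contributes to this residual. Since $|\tilde g_l|\le\sqrt2|g_l|$, its norm is at most $\sqrt2\,G\sqrt{p+1}$ times the right-hand side of (D1).

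We integrate the residual over $[0,T]$ and add (D1) at time $T$. We also add $\kappa$ for the initial mismatch of $\Pi\Phi$, and another $\kappa$ for $\|\Phi-\Psi\|$. The total is bounded by (16).
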